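\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\sectionprl}[1]{{\em #1}\/---}

\begin{document}

\title{Contact Statistics and Aging Law from the Relaxation of Sliding Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The friction transient that follows a velocity step records how microscopic contacts age and are renewed. A recent statistical model predicts its asymptotic shape when aging is logarithmic and contact lengths follow a power law. We drop both assumptions and solve the inverse problem exactly. For any known concave aging law, one step of any size determines the whole contact-length distribution through a series of positive terms. This turns the power-law prediction into an equivalence and shows how its exponent depends on the aging law. If the aging law is unknown and the contacts have a minimum length, three steps in one direction determine both functions, whereas no pair of upward steps suffices in general. Finally, for logarithmic aging and slow sliding, the area between the upward and downward relaxation curves on a logarithmic slip axis is half the logarithm of the velocity ratio, whatever the contact statistics.
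\end{abstract}

\maketitle

\sectionprl{Introduction.}
Relaxation measurements are a standard way to infer microscopic structure that cannot be observed directly, as in dielectric spectroscopy \cite{Kremer} and polymer rheology \cite{Ferry}. Their counterpart in friction is the velocity-step experiment, on which the rate-and-state laws were built \cite{Dieterich1979,Ruina1983,Marone1998}. The transient after a step is attributed to microcontacts that strengthen with time and are replaced as slip accumulates \cite{DK1994,BC2006}. It therefore involves two microscopic functions, the distribution of contact sizes and the aging law. Both are hard to measure. Optical imaging of contacts needs transparent samples \cite{DK1996,Sahli2018}, and aging need not be logarithmic at all times \cite{Ouyang2022}.

Earlier theories assume forms for these functions and compute the friction. Hatano \cite{Hatano2015} and Zaccagnino and Pozzi \cite{ZP2026} expressed the characteristic slip distance as a weighted geometric mean over contacts. Li and Rubin \cite{LiRubin2017} studied velocity steps for exponentially distributed asperity sizes. Closest to our work is the model of Suzuki \cite{Suzuki2026}, with logarithmic aging on a time scale $\tau$ and contact lengths distributed as $L^{-\alpha}$ up to $L_{\max}$. At intermediate times $t=\tau u$ after a step to velocity $V_2$, its relaxation function is
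\begin{equation}\label{eq:known}
R\simeq
\begin{cases}
1, & 1<\alpha<2,\\
1-\log u/\log\xi_{\max}, & \alpha=2,\\
\mathrm{const}\times u^{-(\alpha-2)}, & \alpha>2,
\end{cases}
\end{equation}
where $\xi_{\max}=L_{\max}/(V_2\tau)$. This result leaves open what a measured curve implies about the interface, since other distributions or aging laws might give the same curve.

In this Letter, we answer that question within the same model, for general contact statistics and general concave aging. With the aging law known, one step gives the contact-length distribution explicitly [Eq.~\eqref{eq:inversion}]. We also obtain necessary and sufficient conditions for the three behaviors in Eq.~\eqref{eq:known}. Our main result is that three steps determine the distribution and the aging law together [Eq.~\eqref{eq:three}], and that for upward steps this number cannot be lowered. A sum rule [Eq.~\eqref{eq:sumrule}] tests the model itself.

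\sectionprl{Model.}
We use the geometry of Ref.~\cite{Suzuki2026}. Each of $N$ independent roughness peaks moves at an imposed velocity $V(t)>0$ along its own track of alternating contacts and gaps. Their lengths are independent and have finite means. A peak that has spent a time $\theta$ in its present contact carries the force $\bar f(V)Z(\theta)$, with $\bar f>0$. A peak in a gap carries none. The friction $F$ is the mean force per peak.

Contact lengths have an arbitrary density $\rho_{\rm c}(L)$. We define
\begin{equation}\label{eq:SQ}
S(x)=\int_x^\infty\rho_{\rm c}(L)\,dL,\qquad
Q(x)=\int_x^\infty S(y)\,dy ,
\end{equation}
so that $\rho_{\rm c}=Q''$ and the mean length is $\langle L\rangle_{\rm c}=Q(0)$. The ends of the support of $\rho_{\rm c}$ are $L_{\min}\ge0$ and $L_{\max}\le\infty$.

The aging law $Z$ is any continuously differentiable function on $[0,\infty)$ with
\begin{equation}\label{eq:concave}
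Z(0)=1,\qquad Z'>0,\qquad Z'\ \text{nonincreasing}.
\end{equation}
We also require finite steady friction, $\int_0^\infty S(x)Z(x/V)\,dx<\infty$ for all $V>0$. The usual special case is
\begin{equation}\label{eq:log}
Z(\theta)=1+c\log(1+\theta/\tau).
\end{equation}

After steady sliding at $V_1$, the velocity jumps to $V_2$ at $t=0$. We write $r=V_1/V_2\neq1$ and call the step upward if $r<1$. In terms of the slip $X=V_2t$, the relaxation function is
\begin{equation}\label{eq:Rdef}
R_r(X)=\frac{F(X)-F(\infty)}{F(0^+)-F(\infty)} .
\end{equation}
The direct effect $\bar f(V)$ cancels in this ratio and need not be known.

\sectionprl{Large-$N$ limit.}
For $N\to\infty$, a fixed fraction $\Phi$ of the peaks is in contact. The distance $x$ that such a peak has slid within its contact has the density $S(x)/\langle L\rangle_{\rm c}$, whatever the velocity history. This is Eq.~(9) of Ref.~\cite{Suzuki2026} written in terms of slip. Hence $Q(X)/Q(0)$ is the fraction of contacts that have slid farther than $X$.

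After the step, the last $\min\{x,X\}$ of the distance $x$ was covered at $V_2$ and the rest at $V_1$. Therefore
\begin{equation}\label{eq:F}
F(X)=\frac{\bar f(V_2)\Phi}{\langle L\rangle_{\rm c}}\int_0^\infty\! dx\,S(x)\,
Z\!\left(\frac{x-(1-r)\min\{x,X\}}{V_1}\right).
\end{equation}
Let $h(x)\equiv Z'(x/V_1)/V_1$ be the aging rate per unit slip at $V_1$. The integrand is Lipschitz in $X$ with the integrable constant $|1-r|h(0)S(x)$, so we may differentiate under the integral. This gives $dF/dX\propto-(1-r)M_r(X)$, where
\begin{equation}\label{eq:M}
M_r(X)\equiv\int_X^\infty S(x)\,h\bigl(x-(1-r)X\bigr)\,dx .
\end{equation}
Thus $-R_r'=M_r/C_r$ with $C_r\equiv\int_0^\infty M_r\,dX$, and
\begin{equation}\label{eq:slope}
\frac{R_r'(X)}{R_r'(0)}=\frac{M_r(X)}{M_0},\qquad
M_0\equiv\int_0^\infty S(x)h(x)\,dx .
\end{equation}
The constant $M_0$ is common to all steps that start from $V_1$.

Writing $M_r(X)=\int_0^\infty S(X+y)h(rX+y)\,dy$ shows that $M_r$ is nonincreasing. Every relaxation function of the model is therefore convex. The plateau in Eq.~\eqref{eq:known} is visible only on a logarithmic axis, since the force always changes fastest just after the step.

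\sectionprl{Inversion from one step.}
Suppose first that $Z'$ is known up to a factor. Define
\begin{equation}\label{eq:K}
\begin{gathered}
m(X)\equiv-R_r'(X)/h(rX),\\
(Kf)(X)\equiv\frac{1}{h(rX)}\int_0^\infty f(X+y)\,[-d_yh(rX+y)] .
\end{gathered}
\end{equation}
By Eq.~\eqref{eq:concave}, $K$ averages $f$ over larger slips with nonnegative weights of total mass at most one. Integrating Eq.~\eqref{eq:M} by parts gives $Q=C_rm+KQ$. This is the classical reduction of a Volterra equation from the first to the second kind \cite{GLS}. Although $K$ can have norm one, the iteration always converges:
\begin{equation}\label{eq:inversion}
Q(X)=C_r\sum_{n=0}^\infty(K^nm)(X).
\end{equation}
The proof is in Sec.~S1 of the Supplemental Material. The condition $Q'(0)=-1$ fixes $C_r$, and then $\rho_{\rm c}=Q''$. Hence \emph{one step of any size and either sign determines the whole contact-length distribution.}

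For the law \eqref{eq:log}, with $\ell\equiv V_2\tau$, we have $m\propto-(X+\ell)R_r'(X)$ and
\begin{equation}
(Kf)(X)=\int_0^\infty f\bigl(X+(X+\ell)v\bigr)\,\frac{r\,dv}{(r+v)^2}.
\end{equation}
The only microscopic input is then $\tau$.

No term of Eq.~\eqref{eq:inversion} is negative, so relative errors are not amplified. If $R_r'$ is known at every $X$ with relative error at most $\epsilon<1$, the series gives $Q(X)/Q(0)$ to within a factor $(1+\epsilon)/(1-\epsilon)$. This bound does not depend on $X$, on the step size, or on the width of the distribution.

\sectionprl{Conditions for the scaling laws.}
We write $f\in\mathrm{RV}(p)$ if $f(\lambda x)/f(x)\to\lambda^p$ as $x\to\infty$ for all $\lambda>0$. Such a function is a power $x^p$ up to a slowly varying factor \cite{BGT}. Let $Z'\in\mathrm{RV}(-\nu)$ with $\nu>0$, and let $\alpha>\max\{2,3-\nu\}$. Then, for every $r\ne1$,
\begin{equation}\label{eq:iff}
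S\in\mathrm{RV}(1-\alpha)\iff R_r\in\mathrm{RV}(3-\alpha-\nu).
\end{equation}
Either side implies $L_{\max}=\infty$ and, as $X\to\infty$,
\begin{equation}\label{eq:amplitude}
R_r(X)\simeq\frac{X^2S(X)h(X)}{(\alpha+\nu-3)\,C_r}
\int_0^\infty\frac{(1+v)^{1-\alpha}}{(r+v)^{\nu}}\,dv .
\end{equation}
See Sec.~S2 for the derivation.

Logarithmic aging has $\nu=1$. The forward implication then gives the exponent $\alpha-2$ of Eq.~\eqref{eq:known}, and the reverse implication shows that only a power-law tail of contact lengths can produce it. The plateau and the logarithmic decay also have converses. Each occurs exactly when $Q$ has the same shape on a logarithmic slip axis (Appendix~A).

\sectionprl{Inversion from three steps.}
The decay exponent in Eq.~\eqref{eq:iff} measures only the sum $\alpha+\nu$. Even a complete curve cannot separate contact statistics from aging. For example, $S=e^{-x/L_0}$ and $Z'\propto e^{-\theta/\tau}$ give $R_r=\exp[-X/L_0-X/(V_2\tau)]$, which depends on a single combination of $L_0$ and $\tau$.

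Three curves remove the ambiguity. \emph{Assume $L_{\min}>0$, and take steps from one velocity $V_1$ to three distinct velocities, all above or all below $V_1$. If two such interfaces $(\rho_{\rm c},Z)$ and $(\tilde\rho_{\rm c},\tilde Z)$ have the same three relaxation functions, then}
\begin{equation}\label{eq:three}
\tilde\rho_{\rm c}=\rho_{\rm c},\qquad
\tilde Z'(\theta)\propto Z'(\theta)\quad\text{for }\ \theta<\frac{L_{\max}}{V_{\min}} .
\end{equation}
Here $V_{\min}$ is the lowest of the four velocities, so the range covers all ages reached in the experiment. The remaining factor is the strength of aging, $c$ in Eq.~\eqref{eq:log}. The ratio $F(0^+)/F(\infty)$ for any one step is strictly monotonic in this factor and so fixes it. No functional form is assumed for either unknown, and the steps need not be small.

The mechanism is a cancellation between steps. Label them so that $|1-r_1|>|1-r_2|>|1-r_3|$. The integrand of Eq.~\eqref{eq:M} depends on the step only through $(1-r)X$. If two steps are compared at equal values of this quantity, the contacts that predate both have equal ages and drop out of the difference. For $j=2,3$, put $\eta_j\equiv1-(1-r_j)/(1-r_1)\in(0,1)$. Then
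\begin{align}\label{eq:W}
W_j(X)&\equiv M_{r_1}\bigl((1-\eta_j)X\bigr)-M_{r_j}(X)\notag\\
&=\int_0^{\eta_jX}S(X-y)\,h(r_jX-y)\,dy .
\end{align}
By Eq.~\eqref{eq:slope}, $W_2$ and $W_3$ are measurable up to the common factor $M_0$. Unlike $M_r(X)$, the quantity $W_j(X)$ involves $S$ only below $X$ and $h$ only below $r_jX$.

The two functions can now be built up from small scales. For $X\le L_{\min}$ we have $S=1$, and Eq.~\eqref{eq:W} telescopes to
\begin{equation}\label{eq:seed}
\int_0^{r_2X}h(x)\,dx=\sum_{n=0}^\infty W_2(\mu^nX),
\end{equation}
where $\mu\equiv1-\eta_2/r_2=r_1(1-\eta_2)/r_2\in(0,1)$. This gives $h$ on an initial interval $[0,T]$. Let $r_-<r_+$ be $r_2$ and $r_3$ in increasing order. With $h$ known on $[0,T]$, Eq.~\eqref{eq:W} for $r_-$ is a linear Volterra equation for $S$ on $[0,T/r_-]$. With $S$ known there, the equation for $r_+$ is a linear Volterra equation for $h$ on $[0,Tr_+/r_-]$. Each round extends the known range by the factor $r_+/r_-$ until $L_{\max}$ is reached. For velocity increases by factors of $10$, $100$, and $1000$, a round gains one decade. Section~S3 gives the full proof, including the oldest contacts.

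The third step is needed. \emph{For every pair of upward steps from $V_1$, there are two interfaces with $0<L_{\min}<L_{\max}<\infty$ and different contact-length distributions whose relaxation functions agree exactly in both steps.} We construct them in Sec.~S4.

\sectionprl{Sum rule.}
Before inverting data, one should check that the model applies. Let $R_\uparrow$ and $R_\downarrow$ describe the steps $V_{\rm s}\to V_{\rm f}$ and $V_{\rm f}\to V_{\rm s}$ between a slow and a fast velocity. Concavity of $Z$ alone implies (Appendix~B)
\begin{equation}\label{eq:order}
R_\uparrow(X)\ge R_\downarrow(X).
\end{equation}
If $Z$ is strictly concave, the inequality is strict for all $0<X<L_{\max}$. For the logarithmic law \eqref{eq:log}, the area between the curves is exactly
\begin{equation}\label{eq:sumrule}
\mathcal A\equiv\int_0^\infty\bigl[R_\uparrow(X)-R_\downarrow(X)\bigr]\frac{dX}{X}
=\frac{\langle\delta^2\rangle}{2\langle\delta\rangle}.
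\end{equation}
Here $\delta(x)\equiv\log[(\tau+x/V_{\rm s})/(\tau+x/V_{\rm f})]$, and $\langle\cdot\rangle$ averages over $x$ with the density $S(x)/\langle L\rangle_{\rm c}$. For slow sliding, $\varepsilon\equiv V_{\rm f}\tau/\langle L\rangle_{\rm c}\ll1$, all microscopic parameters drop out:
\begin{equation}\label{eq:universal}
\mathcal A=\frac12\log\frac{V_{\rm f}}{V_{\rm s}}+O\bigl(\varepsilon\log\varepsilon^{-1}\bigr),
\end{equation}
uniformly over contact-length distributions and step sizes.

To interpret this, take $L_{\max}<\infty$ and define a geometric-mean relaxation distance $D$ by $\log D=-\int_0^\infty R'(X)\log X\,dX$. Integration by parts gives $\mathcal A=\log(D_\uparrow/D_\downarrow)$. Hence $D_\uparrow/D_\downarrow\to\sqrt{V_{\rm f}/V_{\rm s}}$, which is about $3.2$ for a tenfold step.

\sectionprl{Discussion.}
We have shown that, in the statistical model of aging contacts, the macroscopic relaxation determines its microscopic input. Equation~\eqref{eq:known} relates one exponent to one asymptotic shape. Equations~\eqref{eq:inversion} and \eqref{eq:three} recover the entire distribution and, from three steps, the aging law as well. Together these two functions fix the aging contribution to friction under any forward sliding history whose ages stay in the probed range.

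The slip law gives the same exponential for both step directions \cite{Ruina1983}, and so $\mathcal A=0$. By Eq.~\eqref{eq:order}, no contact-length distribution reproduces it if aging is strictly concave. An asymmetry of this sign is well known for the single-variable aging law, and it is a main reason why rock-friction data favor the slip law \cite{Ruina1983,Rathbun2013,Bhattacharya2022,Sato2024}. Our result shows that a distribution of contact sizes cannot remove the asymmetry. For logarithmic aging at low speed, it cannot even change $\mathcal A$. An interface with a symmetric response then needs another ingredient, such as a local strength that records the velocity at which the contact formed \cite{LiRubin2017}.

The results assume independent contacts and an imposed slip velocity, and hence a stiff apparatus. Our error bound concerns $Q$ in the one-step inversion. Obtaining $\rho_{\rm c}$ takes two further derivatives, and we have not estimated the sensitivity of the three-step reconstruction to noise. The failure of two steps is established only for upward pairs.

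These results suggest a two-stage experiment. An up--down pair of steps first tests convexity, Eq.~\eqref{eq:order}, and, for logarithmic aging, Eq.~\eqref{eq:universal}. Three upward steps then give $\rho_{\rm c}$ and $Z$. The outcome can be compared with images of a transparent interface \cite{DK1996,Sahli2018}, but the procedure uses only force and slip and applies equally to opaque materials.

\onecolumngrid
\vspace{5mm}
\begin{center}
\large\textbf{End Matter}
\end{center}
\twocolumngrid

\sectionprl{Appendix A: Plateau and logarithmic decay}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}
\setcounter{equation}{0}
Take the logarithmic law \eqref{eq:log}. A contact with $x>X$ has an age $\theta$ given by $V_1(\tau+\theta)=(x+\ell)-(1-r)(X+\ell)$. In the final steady state, the same $x$ gives $V_1(\tau+\theta)=r(x+\ell)$. Equation~\eqref{eq:F} therefore becomes, without approximation,
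\begin{equation}
\begin{gathered}
\mathcal N R_r(X)=\int_X^\infty S(x)\,\phi\!\left(\frac{X+\ell}{x+\ell}\right)dx,\\
\phi(q)\equiv\frac{\log\{[1-(1-r)q]/r\}}{\log(1/r)},
\end{gathered}
\end{equation}
where $\mathcal N$ is the value of the integral at $X=0$. For either step direction, $\phi$ decreases from $\phi(0)=1$ to $\phi(1)=0$. Using $\phi\le1$ gives an upper bound. Keeping only $x+\ell\ge(X+\ell)/q$ gives a lower bound. Thus, for all $0<q<1$,
\begin{equation}\label{eq:sandwich}
\phi(q)\,Q\!\left(\frac{X+\ell}{q}-\ell\right)\le\mathcal NR_r(X)\le Q(X).
\end{equation}

Consider any family of distributions with $\xi_{\max}=L_{\max}/\ell\to\infty$ at fixed $r$. Set $X_s\equiv\ell(\xi_{\max}^s-1)$, so that $s=\log(1+u)/\log\xi_{\max}$. With $X=X_s$ and $q=\xi_{\max}^{-\epsilon}$, the left side of Eq.~\eqref{eq:sandwich} is $[1-o(1)]\,Q(X_{s+\epsilon})$. Let $\xi_{\max}\to\infty$ and then $\epsilon\downarrow0$. For any continuous $\psi$ on $(0,1)$, we obtain
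\begin{equation}
R_r(X_s)\to\psi(s)\iff Q(X_s)/\mathcal N\to\psi(s),
\end{equation}
where each side means convergence for all $0<s<1$. The choices $\psi=1$ and $\psi=1-s$ give necessary and sufficient conditions for the first two lines of Eq.~\eqref{eq:known}.

\bigskip
\sectionprl{Appendix B: Asymmetry between upward and downward steps}
\renewcommand{\theequation}{B\arabic{equation}}
\renewcommand{\theHequation}{B.\arabic{equation}}
\setcounter{equation}{0}
For a contact with $x>X$, put $q=X/x$, $\theta_{\rm s}=x/V_{\rm s}$, and $\theta_{\rm f}=x/V_{\rm f}$. Its age is $\theta_\uparrow=(1-q)\theta_{\rm s}+q\theta_{\rm f}$ after the upward step and $\theta_\downarrow=(1-q)\theta_{\rm f}+q\theta_{\rm s}$ after the downward step. Equations~\eqref{eq:Rdef} and \eqref{eq:F} give
\begin{equation}\label{eq:difference}
\begin{gathered}
R_\uparrow(X)-R_\downarrow(X)=\frac{\langle\Gamma\,\mathbf 1_{x>X}\rangle}{\langle Z(\theta_{\rm s})-Z(\theta_{\rm f})\rangle},\\
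\Gamma\equiv Z(\theta_\uparrow)+Z(\theta_\downarrow)-Z(\theta_{\rm s})-Z(\theta_{\rm f}).
\end{gathered}
\end{equation}
Concavity gives $\Gamma\ge0$. Strict concavity gives $\Gamma>0$ for $0<q<1$. This proves Eq.~\eqref{eq:order}.

For the law \eqref{eq:log}, the denominator is $c\langle\delta\rangle$ and
\begin{equation}
\Gamma=c\log\bigl[(1-q+qe^{\delta})(1-q+qe^{-\delta})\bigr].
\end{equation}
Since $\Gamma\ge0$, we may integrate over $X$ before averaging over $x$. At fixed $x$ we have $dX/X=dq/q$, so $\mathcal A=\langle I(\delta)\rangle/\langle\delta\rangle$ with $I(\delta)\equiv c^{-1}\int_0^1\Gamma\,dq/q$. Now $I(0)=0$ and
\begin{align}
I'(\delta)&=\int_0^1\left[\frac{e^\delta}{1+q(e^\delta-1)}-\frac{e^{-\delta}}{1+q(e^{-\delta}-1)}\right]dq\notag\\
&=\frac{\delta e^\delta}{e^\delta-1}-\frac{\delta}{e^\delta-1}=\delta .
\end{align}
Hence $I=\delta^2/2$, which is a form of Landen's dilogarithm identity. Equation~\eqref{eq:sumrule} follows.

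Let $\beta\equiv\log(V_{\rm f}/V_{\rm s})$. Since $0\le\delta\le\beta$, we have $\langle\delta\rangle^2\le\langle\delta^2\rangle\le\beta\langle\delta\rangle$, and so $0\le\beta-2\mathcal A\le\langle\beta-\delta\rangle$. Moreover,
\begin{equation}
\beta-\delta=\log\frac{x+V_{\rm f}\tau}{x+V_{\rm s}\tau}\le\log\left(1+\frac{V_{\rm f}\tau}{x}\right).
\end{equation}
The right side decreases with $x$, and the density of $x$ is at most $1/\langle L\rangle_{\rm c}$. Its average is therefore at most its average over the uniform distribution on $[0,\langle L\rangle_{\rm c}]$. This yields
\begin{equation}
0\le\beta-2\mathcal A\le\log(1+\varepsilon)+\varepsilon\log(1+\varepsilon^{-1}),
\end{equation}
which proves Eq.~\eqref{eq:universal}.

\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\begin{center}
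{\bfseries\large Supplemental Material for\\
``Contact statistics and aging law from the relaxation of sliding friction''}
\end{center}

Section~S1 proves the one-step inversion formula. Section~S2 uses it to establish the equivalence of power laws. Section~S3 proves uniqueness from three steps, and Sec.~S4 constructs the counterexample for two. Throughout, $S$ and $h$ are continuous and nonincreasing, $h$ is positive, and $S$ is integrable.

\section{S1. Derivation of Eq.~(\ref{eq:inversion})}

Since $S=-Q'$ and $Q(\infty)=0$, integration by parts gives
\begin{equation}
M_r(X)=\int_0^\infty S(X+y)\,h(rX+y)\,dy
=Q(X)h(rX)+\int_0^\infty Q(X+y)\,d_yh(rX+y).
\end{equation}
Dividing by $h(rX)$ and using $M_r=-C_rR_r'$, we obtain
\begin{equation}\label{eq:second}
Q=C_rm+KQ .
\end{equation}
Iterating $n$ times gives $Q=C_r\sum_{k<n}K^km+K^nQ$. It remains to show that $K^nQ\to0$.

Because $m\ge0$, we have $0\le KQ\le Q$. The operator $K$ preserves order, so $K^nQ$ decreases pointwise to a limit $Q_\infty$ with $0\le Q_\infty\le Q$. Dominated convergence gives $Q_\infty=KQ_\infty$.

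Suppose that $\sigma\equiv\sup Q_\infty>0$, and choose $Y$ with $Q(Y)<\sigma$. For $X\le Y$, the weight that $K$ assigns to $[X,Y]$ is
\begin{equation}
1-\frac{h(rX+Y-X)}{h(rX)}\le\kappa_Y\equiv1-\frac{h\bigl((1+r)Y\bigr)}{h(0)}<1 .
\end{equation}
The total weight is at most one, and $Q_\infty\le Q(Y)$ beyond $Y$. Hence
\begin{equation}
Q_\infty(X)\le\kappa_Y\sigma+(1-\kappa_Y)Q(Y).
\end{equation}
The same bound holds for $X>Y$, where $Q_\infty(X)\le Q(Y)$. Its right side is a constant smaller than $\sigma$, which contradicts the definition of $\sigma$. Thus $Q_\infty=0$, and Eq.~\eqref{eq:inversion} follows.

\section{S2. Derivation of Eqs.~(\ref{eq:iff}) and (\ref{eq:amplitude})}

We use two standard facts \cite{BGT}, valid for $p>0$.

(a) If $f\in\mathrm{RV}(-p)$, then $f(\lambda X)/f(X)\to\lambda^{-p}$ uniformly in $\lambda\ge1$. This is the uniform convergence theorem.

(b) Let $f$ be nonincreasing and integrable, and let $U(X)=\int_X^\infty f\,dx$. Then $f\in\mathrm{RV}(-p-1)$ if and only if $U\in\mathrm{RV}(-p)$, and in that case $U\simeq Xf/p$. This combines Karamata's theorem with the monotone density theorem.

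\subsection{Action of $K$ on a power law}

Let $f\in\mathrm{RV}(2-\alpha)$ with $\alpha>2$. Substituting $y=Xv$ in Eq.~\eqref{eq:K} gives
\begin{equation}
\frac{(Kf)(X)}{f(X)}=\int_0^\infty\frac{f\bigl(X(1+v)\bigr)}{f(X)}\,\pi_X(dv),\qquad
\pi_X\bigl((v,\infty)\bigr)=\frac{h\bigl(X(r+v)\bigr)}{h(rX)} .
\end{equation}
Here $\pi_X$ is a probability measure, because $h\in\mathrm{RV}(-\nu)$ vanishes at infinity. As $X\to\infty$, it converges weakly to the probability measure $\pi$ with tail $[r/(r+v)]^\nu$. By (a), the integrand converges uniformly to the bounded continuous function $(1+v)^{2-\alpha}$. Therefore
\begin{equation}\label{eq:kappa}
\frac{Kf}{f}\to\kappa\equiv\int_0^\infty(1+v)^{2-\alpha}\,\pi(dv)\in(0,1).
\end{equation}
An integration by parts gives
\begin{equation}\label{eq:oneminus}
1-\kappa=(\alpha-2)\,r^\nu J,\qquad
J\equiv\int_0^\infty\frac{(1+v)^{1-\alpha}}{(r+v)^\nu}\,dv .
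\end{equation}

\subsection{From contacts to relaxation}

Let $S\in\mathrm{RV}(1-\alpha)$. By (b), $Q\simeq XS/(\alpha-2)$. Equations~\eqref{eq:second}, \eqref{eq:kappa}, and \eqref{eq:oneminus} give
\begin{equation}
M_r(X)=h(rX)\,(Q-KQ)(X)\simeq r^{-\nu}h(X)\,(1-\kappa)\,Q(X)\simeq J\,XS(X)h(X).
\end{equation}
Thus $M_r\in\mathrm{RV}(2-\alpha-\nu)$. Applying (b) with $p=\alpha+\nu-3>0$ to $R_r=C_r^{-1}\int_X^\infty M_r\,dx$ yields Eq.~\eqref{eq:amplitude} and the forward implication in Eq.~\eqref{eq:iff}.

\subsection{From relaxation to contacts}

Let $R_r\in\mathrm{RV}(3-\alpha-\nu)$. Since $R_r$ is convex, (b) gives $-R_r'\in\mathrm{RV}(2-\alpha-\nu)$, and hence $m\in\mathrm{RV}(2-\alpha)$. Take $0<\epsilon<\min\{\kappa,1-\kappa\}$. By Eq.~\eqref{eq:kappa}, there is an $X_0$ such that $(\kappa-\epsilon)m\le Km\le(\kappa+\epsilon)m$ on $[X_0,\infty)$. The value $(Kf)(X)$ involves $f$ only on $[X,\infty)$, so these bounds can be iterated:
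\begin{equation}
(\kappa-\epsilon)^n\,m(X)\le(K^nm)(X)\le(\kappa+\epsilon)^n\,m(X),\qquad X\ge X_0 .
\end{equation}
Summing in Eq.~\eqref{eq:inversion} and letting $\epsilon\downarrow0$ gives $Q\simeq C_rm/(1-\kappa)$. Hence $Q\in\mathrm{RV}(2-\alpha)$, and (b) gives $S\in\mathrm{RV}(1-\alpha)$.

\section{S3. Derivation of Eq.~(\ref{eq:three})}

\subsection{A local uniqueness lemma}

Let $f$ be continuous, and suppose that
\begin{equation}
\int_a^Tf(x)\,k_T(x)\,dx=0
\end{equation}
for all $T$ slightly above $a$. Assume that each $k_T$ is continuous and monotonic on $[a,T]$, and that $k_T(a)$ and $k_T(T)$ tend to the same positive limit as $T\downarrow a$. Then $f$ vanishes on some interval $[a,a+\epsilon]$ with $\epsilon>0$.

To prove this, let $P(T)=\int_a^Tf\,dx$. Integration by parts gives $P(T)k_T(T)=\int_a^TP\,dk_T$. For small $\epsilon$ and $a<T\le a+\epsilon$, it follows that
\begin{equation}
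|P(T)|\le\left|\frac{k_T(a)}{k_T(T)}-1\right|\max_{[a,T]}|P|\le\frac12\max_{[a,a+\epsilon]}|P| .
\end{equation}
Maximizing over $T$ shows that $P$, and hence $f$, vanishes on $[a,a+\epsilon]$.

\subsection{Equality of the contact-length distributions}

Multiplying $\tilde h$ by a positive constant changes no relaxation function, so we may assume $\tilde M_0=M_0$. Equation~\eqref{eq:slope} then gives $\tilde M_{r_j}=M_{r_j}$ for $j=1,2,3$. Put $\Delta S=S-\tilde S$ and $\Delta h=h-\tilde h$, and define
\begin{equation}
X_*\equiv\sup\{X:\Delta S=0\text{ on }[0,X]\},\qquad
T_*\equiv\sup\{T:\Delta h=0\text{ on }[0,T]\}.
\end{equation}
Both interfaces have a positive minimum length, so $S=\tilde S=1$ near zero and $X_*>0$. Equation~\eqref{eq:seed} then holds for both at small $X$, so $T_*>0$. Subtracting the two versions of Eq.~\eqref{eq:W} gives, for $j=2,3$ and all $X$,
\begin{equation}\label{eq:deltaW}
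\int_0^{\eta_jX}\bigl[\Delta S(X-y)\,h(r_jX-y)+\tilde S(X-y)\,\Delta h(r_jX-y)\bigr]dy=0 .
\end{equation}
We draw two consequences, each valid for both $j=2$ and $j=3$.

(i) \emph{If $X_*<\infty$, then $T_*\le r_jX_*$.} Suppose that $T_*>r_jX_*$. For $X$ slightly above $X_*$, we have $r_jX<T_*$ and $(1-\eta_j)X<X_*$. The second term of Eq.~\eqref{eq:deltaW} vanishes, and the first gives
\begin{equation}
\int_{X_*}^X\Delta S(x)\,h\bigl(x-(1-r_j)X\bigr)\,dx=0 .
\end{equation}
The kernel is monotonic in $x$, and both of its end values tend to $h(r_jX_*)>0$. By the lemma, $\Delta S$ vanishes on an interval beyond $X_*$. This contradicts the definition of $X_*$.

(ii) \emph{$T_*\ge r_j\min\{X_*,\tilde L_{\max}\}$.} Suppose not. For $T=r_jX$ slightly above $T_*$, we have $X<X_*$ and $T-\eta_jX<T_*$. Now the first term of Eq.~\eqref{eq:deltaW} vanishes, and the second gives
\begin{equation}
\int_{T_*}^T\Delta h(x)\,\tilde S\!\left(x+\frac{1-r_j}{r_j}\,T\right)dx=0 .
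\end{equation}
Both end values of this monotonic kernel tend to $\tilde S(T_*/r_j)>0$. By the lemma, $\Delta h$ vanishes on an interval beyond $T_*$, again a contradiction.

Assume now that $X_*<\infty$. By continuity, $S(X_*)=\tilde S(X_*)$. This value is positive, since otherwise both functions would vanish beyond $X_*$ and agree everywhere. Hence $X_*<\tilde L_{\max}$, and (i) and (ii) give
\begin{equation}
T_*=r_2X_*\quad\text{and}\quad T_*=r_3X_* .
\end{equation}
This is impossible, because $r_2\ne r_3$ and $X_*>0$. We conclude that $X_*=\infty$, that is, $\tilde\rho_{\rm c}=\rho_{\rm c}$ almost everywhere.

\subsection{Equality of the aging laws}

Write $L\equiv L_{\max}=\tilde L_{\max}$ and $r\equiv\max\{r_1,r_2,r_3\}$. An argument $x$ of $h$ corresponds to the age $x/V_1$, so we must show that $T_*\ge\max\{1,r\}L$. From (ii) we have $T_*\ge\max\{r_2,r_3\}L$, which settles the case $L=\infty$.

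Let $L<\infty$ and suppose that $T_*<\max\{1,r\}L$. For upward steps, $r=r_3$ and so $rL\le T_*<L$. For downward steps, $L<T_*<rL$. In both cases, for $T$ slightly above $T_*$, the slip $X\equiv(L-T)/(1-r)$ lies in $(0,L)$. At this slip, $M_r=\tilde M_r$ reads
\begin{equation}
\int_{rX}^TS(x+L-T)\,\Delta h(x)\,dx=0 .
\end{equation}
The lower limit lies below $T_*$. For upward steps this is because $rX<rL\le T_*$. For downward steps, $rX=T-(L-X)$, and $L-X$ has a positive limit as $T\downarrow T_*$. Setting $\sigma=T-T_*$, we therefore have, for some $0<\sigma_0<L$,
\begin{equation}
\int_0^\sigma S\bigl(L-(\sigma-y)\bigr)\,\Delta h(T_*+y)\,dy=0,\qquad0<\sigma<\sigma_0 .
\end{equation}

Titchmarsh's convolution theorem \cite{Titchmarsh} states that if the convolution of two integrable functions on $(0,\sigma_0)$ vanishes there, then they vanish almost everywhere on intervals $(0,a)$ and $(0,b)$, respectively, with $a+b\ge\sigma_0$. Since $S(L-y)>0$ for all $0<y<\sigma_0$, we have $a=0$. Thus $\Delta h=0$ on $[T_*,T_*+\sigma_0]$, which contradicts the definition of $T_*$. This completes the proof of Eq.~\eqref{eq:three}.

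\section{S4. Two upward steps do not suffice}

Fix $0<r_1<r_2<1$. Put $b_j\equiv1-r_j$ and $\gamma\equiv r_2b_1/(r_1b_2)>1$, and measure lengths in units of $L_{\max}$. We show that adding a population of short contacts has the same effect on both steps as a suitable change of the aging law.

\subsection{A functional identity}

Choose $\lambda>0$ so small that $d\equiv2\gamma\lambda\le\min\{r_1/2,\,b_2\}$. Let $\chi$ be smooth and nondecreasing, with $\chi(x)=0$ for $x\le\lambda$ and $\chi(x)=1$ for $x\ge2\lambda$. Define $G$, $E$, and $H$ on $[0,\infty)$ by
\begin{equation}\label{eq:GEH}
x^2G''(x)=\chi(x)-\chi\!\left(\frac x\gamma\right),\qquad
x^2E''(x)=\chi\!\left(\frac x{r_2}\right)-\chi\!\left(\frac x{\gamma r_1}\right),\qquad
x^2H''(x)=\chi\!\left(\frac x{b_1}\right)-\chi\!\left(\frac x{\gamma b_2}\right),
\end{equation}
together with the condition that they vanish for large $x$. Since $\gamma>1$, $\gamma r_1>r_2$, and $\gamma b_2>b_1$, the three second derivatives are nonnegative. They are smooth and supported in $(0,d]$.

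Add the second equation at $x=r_jX$ to the third at $x=b_jX$. Two of the four terms cancel. For $j=1$ this follows from $b_1/(\gamma b_2)=r_1/r_2$, and for $j=2$ from $r_2/(\gamma r_1)=b_2/b_1$. In both cases what remains is $\chi(X)-\chi(X/\gamma)=X^2G''(X)$. Dividing by $X^2$ and integrating twice from infinity gives
\begin{equation}\label{eq:identity}
G(X)=E(r_jX)+H(b_jX),\qquad j=1,2 .
\end{equation}

\subsection{The two interfaces}

Let $S_0(x)=\min\{1,2(1-x)_+\}$, where $y_+=\max\{y,0\}$. This describes contact lengths uniform on $[1/2,1]$. Let $h_0$ be smooth, positive, and nonincreasing, with $h_0=1$ on $[0,d]$ and $h_0'<0$ on $[1/2,1]$. For $w>0$, define
\begin{equation}
\begin{aligned}
S(x)&=\frac{S_0(x)-wG'(x)}{1-wG'(0)},\qquad & h(x)&=h_0(x),\\
\tilde S(x)&=S_0(x),& \tilde h(x)&=h_0(x)-wE'(x)+\frac w2H''(1-x),
\end{aligned}
\end{equation}
where $H''=0$ at negative arguments.

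The function $-G'$ is nonnegative, nonincreasing, constant on $[0,\lambda]$, and zero beyond $d$. So $S$ is a survival function with a density and with $L_{\min}\ge\lambda$. It differs from $\tilde S$, because it has contacts shorter than $1/2$. The function $-E'$ is also nonnegative and nonincreasing. The term $H''(1-x)$ is smooth, nonnegative, and supported in $[1/2,1]$, where $h_0'$ is bounded away from zero. Hence $\tilde h$ is positive and nonincreasing for small $w$, and both aging laws satisfy Eq.~\eqref{eq:concave}.

Let $M^0_r$ denote Eq.~\eqref{eq:M} for the pair $(S_0,h_0)$. For the first interface, $G'(x)\ne0$ requires $x\le d$, and then $h_0(x-b_jX)=1$ for $x\ge X$. Therefore
\begin{equation}\label{eq:first}
[1-wG'(0)]\,M_{r_j}(X)=M^0_{r_j}(X)+wG(X).
\end{equation}

For the second interface, we use $\tilde M_{r_j}(X)=\int_{r_jX}^\infty S_0(x+b_jX)\,\tilde h(x)\,dx$. The term $-wE'$ contributes only for $r_jX\le x\le d$. There $x+b_jX\le x/r_j\le1/2$, so $S_0=1$ and the contribution is $wE(r_jX)$.

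The term with $H''$ contributes only for $x\ge1-d\ge\max\{r_2,1/2\}$. For $X\le1$, this range lies above the lower limit $r_jX$. With $y=1-x$, the contribution is
\begin{equation}
w\int_0^\infty(y-b_jX)_+\,H''(y)\,dy=wH(b_jX).
\end{equation}
For $X>1$, the contribution is zero because $x+b_jX\ge X>1$, and $H(b_jX)=0$ because $b_jX>d$. Thus, for all $X\ge0$,
\begin{equation}\label{eq:secondinterface}
\tilde M_{r_j}(X)=M^0_{r_j}(X)+wE(r_jX)+wH(b_jX).
\end{equation}

By Eq.~\eqref{eq:identity}, the right sides of Eqs.~\eqref{eq:first} and \eqref{eq:secondinterface} are equal. Hence $\tilde M_{r_j}\propto M_{r_j}$, and $\tilde R_{r_j}=R_{r_j}$ for both $j=1$ and $j=2$.

\end{document}
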